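\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[bookmarks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\gd}{\nabla}
\newcommand{\lp}{\Delta}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Fill-Ins of Tori via a Conservation Law]{The Total Mean Curvature of Fill-Ins of Tori via a Conservation Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $3\le n\le 7$, and let $g$ be a metric on $B^2\times T^{n-2}$ with $R_g\ge -n(n-1)$ and strictly mean convex boundary. Y.~Wang bounded the total mean curvature of the boundary in terms of the boundary metric, with the sharp constant when that metric is flat. We give a short proof of both results. We attach an end whose scalar curvature is allowed to exceed $-n(n-1)$ by a perfect square. Bartnik's equation then becomes a conservation law on a compact time interval, so that no monotonicity formula, ODE barriers or asymptotic derivative estimates are needed.
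\end{abstract}

\maketitle

\section{Introduction}
A lower bound for the scalar curvature of a compact manifold restricts how much mean curvature its boundary can carry. The model for results of this kind is due to Shi and Tam.

\begin{theorem}[Shi--Tam \cite{Shi-Tam}]
Let $D\subset\bR^n$ be a smooth, compact, strictly convex domain whose boundary has Euclidean mean curvature $H_0$. If a metric $g$ on $D$ has $R_g\ge0$ and $H_g>0$, and induces the same metric on $\p D$ as the Euclidean one, then $\int_{\p D}H_g\le\int_{\p D}H_0$.
\end{theorem}

Here and below, metrics are smooth, and $H_g$ is the mean curvature of the boundary for the outward normal. Gromov \cite{Gromov} conjectured that $\int H_g$ is always bounded above in terms of the boundary metric and a lower bound for $R_g$. Shi, Wang and Wei \cite{SWW} treated mean convex spheres. B\"ar \cite{Baer} and Frenck, Hanke and Hirsch \cite{FHH} have since proved such a bound for all spin fill-ins, with a constant that also depends on a lower bound for $H_g$. This dependence cannot be removed \cite{Baer2}.

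This note concerns the sharp estimate for tori. Throughout, $3\le n\le7$, $\Omega=B^2\times T^{n-2}$ and $\Sigma=\p\Omega=S^1\times T^{n-2}$. Let $\Xi$ be the pull-back to $\Sigma$ of the volume form of $S^1$. For a metric $\gamma$ on $\Sigma$, let $\sigma(\gamma)$ be the least length of a closed curve $\alpha$ in $\Sigma$ with $\int_\alpha\Xi\ne0$. We give simpler proofs of the following two theorems.

\begin{theorem}[Wang {\cite[Theorem 1.6]{Wang}}]\label{thm:sharp}
Let $g$ be a metric on $\Omega$ with $R_g\ge-n(n-1)$ and $H_g>0$. If $\gamma=g|_\Sigma$ is flat, then
\begin{equation}\label{eqn:main}
\frac{1}{\vol(\Sigma,\gamma)}\int_\Sigma\big(H_g-(n-1)\big)\,d\vol_\gamma\le\frac12\left(\frac{4\pi}{n\,\sigma(\gamma)}\right)^n.
\end{equation}
\end{theorem}

As noted in \cite{Wang}, the constant is optimal. On the region $\{r\le r_0\}$ of the Horowitz--Myers metric
\[
r^{-2}(1-r^{-n})^{-1}dr^2+\tfrac{4}{n^2}\,r^2(1-r^{-n})\,g_{S^1}+r^2g_{T^{n-2}},
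\]
both sides of \eqref{eqn:main} equal $\frac12r_0^{-n}+O(r_0^{-2n})$.

\begin{theorem}[Wang {\cite[Theorem 1.8]{Wang}}]\label{thm:general}
For every metric $\gamma$ on $\Sigma$ there is a constant $C(n,\gamma)$ such that $\int_\Sigma H_g\,d\vol_\gamma\le C(n,\gamma)$ for all metrics $g$ on $\Omega$ with $R_g\ge-n(n-1)$, $H_g>0$ and $g|_\Sigma=\gamma$.
\end{theorem}

The estimates of \cite{Baer,FHH} also imply Theorem \ref{thm:general}, but they do not give the constant in \eqref{eqn:main}.

We rely on the same outside results as \cite{Wang}: classical parabolic theory, the gluing theorem of Brendle, Marques and Neves (see Appendix \ref{app:gluing}), and the following bound for the \emph{minimum} of the mean curvature.

\begin{theorem}[Brendle--Hung {\cite[Theorem 1.3]{BH}}]\label{thm:BH}
Every metric $g$ on $\Omega$ with $R_g\ge-n(n-1)$ satisfies
\[
\min_\Sigma H_g-(n-1)\le\frac12\left(\frac{4\pi}{n\,\sigma(g|_\Sigma)}\right)^n.
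\]
\end{theorem}

To pass from the minimum to the average, Wang attaches an end in the manner of Bartnik \cite{Bartnik} and Shi--Tam. He then cuts it off along a graph of almost constant mean curvature, a device taken from \cite{BH}. We keep this outline and change the end. The end in \cite{Wang} has constant scalar curvature and comes from a reaction--diffusion equation. Its analysis requires a monotonicity formula, ODE barriers, and two rounds of derivative estimates leading to an expansion at infinity.

Our observation is that a metric $w^{-2}dt^2+e^{2t}\gamma$ with $\gamma$ flat has scalar curvature
\[
-n(n-1)+n(n-1)(w-1)^2
\]
exactly when $v=1+e^{nt}(w-1)$ solves $\p_sv=\dv_\gamma(w^{-2}\gd v)$, in a time variable $s$ that reaches $t=\infty$ at a finite value. Constants solve this equation, and it preserves $\int_\Sigma v$. The textbook existence theorem applies on the closed time interval, so the solution arrives with its behavior at infinity already known. We also obtain the mean curvature of the graph from a single divergence, which involves only first derivatives of $w$.

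Rescaling by $e^{nt}$ and using $e^{-2t}$ as time are known tools for the asymptotics of the constant scalar curvature equation; see \cite{Wang-Yau}, \cite[Lemma 3.1]{AHK} and \cite[Lemma 2.6]{Wang}. On compact necks, W.~Wang and Wei \cite{Wang-Wei} remove the reaction term from Bartnik's equation by a suitable choice of warping factor and scalar curvature. What we add is an infinite end along which the left side of \eqref{eqn:main}, rescaled by $e^{nt}$, is conserved.

\section{Proof of Theorem \ref{thm:sharp}}
\subsection{The Scalar Curvature Equation}
We begin with two standard facts. Let $\gamma_t$ be a smooth family of metrics on $\Sigma$, let $w(x,t)$ be smooth and positive, and put $g_+=w^{-2}dt^2+\gamma_t$. For the unit normal $\nu=w\p_t$, the slice $\Sigma\times\{t\}$ has second fundamental form $A=\frac w2\p_t\gamma_t$ and mean curvature $H=\tr_{\gamma_t}A$. The variation formula for $H$ and the Gauss equation read
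\begin{align*}
\p_tH&=-\lp_{\gamma_t}(w^{-1})-\big(|A|^2+\Ric(\nu,\nu)\big)w^{-1},\\
2\Ric(\nu,\nu)&=R_{g_+}-R_{\gamma_t}+H^2-|A|^2.
\end{align*}
Eliminating the Ricci term gives the first fact:
\begin{equation}\label{eqn:scalar}
R_{g_+}=R_{\gamma_t}-H^2-|A|^2+2w\big(\dv_{\gamma_t}(w^{-2}\gd w)-\p_tH\big).
\end{equation}

The second is the solvability of uniformly parabolic equations. For Theorem \ref{thm:sharp} we need it only with a fixed metric, $k=1$ and $c=0$.

\begin{lemma}\label{lem:existence}
Let $\gamma_s$, $s\in[0,T]$, be a smooth family of metrics on $\Sigma$, and let $k>0$ and $c$ be smooth functions on $\Sigma\times[0,T]$. Let $a(s,y)$ be a positive function on $[0,T]\times(0,\infty)$ such that $a$ and all its $y$-derivatives are $C^1$. For every smooth $v_0>0$, the problem
\[
k\,\p_sv=\dv_{\gamma_s}\big(a(s,v)\gd v\big)+cv,\qquad v(\cdot,0)=v_0,
\]
has a positive solution with $v$, $\p_sv$, $\gd v$, $\gd^2v$ continuous on $\Sigma\times[0,T]$. If $a$ is smooth for $s\le T'$, then so is $v$.
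\end{lemma}

\begin{proof}
We quote the following case of \cite[Chapter V, Theorem 8.1]{LSU}. Consider on $\bR^{n-1}\times[0,T]$ an equation
\[
\p_sv=\p_i\big(a^{ij}(x,s,v)\p_jv\big)+b^i(x,s,v)\p_iv+b(x,s)v,
\]
where $(a^{ij})$ is uniformly positive definite, and the coefficients and each of their $(x,v)$-derivatives are bounded and uniformly Lipschitz in $s$. For smooth periodic initial data and $0<\beta<1$, it has a unique solution in $C^{2+\beta,1+\beta/2}(\bR^{n-1}\times[0,T])$.

Put $L=\max(|c|/k)$ and $I=[e^{-LT}\min v_0,\,e^{LT}\max v_0]$. Replace $a(s,y)$ by $a(s,\chi(y))$, where $\chi:\bR\to(0,\infty)$ is smooth, is the identity on $I$, and is constant near $\pm\infty$. The quoted theorem then applies on the universal cover of $\Sigma$, and the solution descends to $\Sigma$ by uniqueness. By the maximum principle it takes values in $I$, so it solves the original equation. The last assertion is Schauder regularity.
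\end{proof}

\subsection{The Conservative Extension}
For the rest of this section $\gamma$ is flat, and $\gd$, $\dv$ and $\lp$ without subscripts are taken on $(\Sigma,\gamma)$.

\begin{proposition}\label{prop:end}
For every smooth $h>0$ on $\Sigma$ there are a smooth function $w>0$ on $\Sigma\times[0,\infty)$ and a continuous function $\mu$ on $\Sigma$ such that:
\begin{enumerate}[(i)]
\item The metric $g_+=w^{-2}dt^2+e^{2t}\gamma$ has $R_{g_+}\ge-n(n-1)$, and $\Sigma\times\{0\}$ has mean curvature $h$.
\item As $t\to\infty$, we have $(n-1)e^{nt}(w-1)\to\mu$ and $|\p_tw|+|\gd w|_\gamma\to0$ uniformly.
\item $\int_\Sigma\mu\,d\vol_\gamma=\int_\Sigma\big(h-(n-1)\big)\,d\vol_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T=\frac1{2(n-1)}$ and $s=T(1-e^{-2t})$, so that $e^{-nt}=(1-s/T)^{n/2}$. Consider on $\Sigma\times[0,T]$ the problem
\begin{equation}\label{eqn:flow}
\p_sv=\dv(w^{-2}\gd v),\qquad w=1+\Big(1-\frac sT\Big)^{\frac n2}(v-1),\qquad v(\cdot,0)=\frac h{n-1}.
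\end{equation}
Since $w$ is a convex combination of $1$ and $v$, it is positive whenever $v$ is. Moreover, $(1-s/T)^{n/2}$ is $C^1$ on $[0,T]$ and smooth on $[0,T)$. Hence Lemma \ref{lem:existence} gives a positive solution $v\in C^1(\Sigma\times[0,T])$, smooth for $s<T$.

Set $\mu=(n-1)(v(\cdot,T)-1)$. Then (ii) follows from $w=1+e^{-nt}(v-1)$, and (iii) holds because \eqref{eqn:flow} preserves $\int_\Sigma v\,d\vol_\gamma$.

The slices of $g_+$ are flat and umbilic with $H=(n-1)w$. Thus $H=h$ at $t=0$, and $H^2+|A|^2=n(n-1)w^2$. By the chain rule and \eqref{eqn:flow},
\[
\p_tH+n(n-1)(w-1)=e^{-(n+2)t}\,\p_sv=\dv_{e^{2t}\gamma}(w^{-2}\gd^{e^{2t}\gamma} w).
\]
Therefore \eqref{eqn:scalar} gives
\[
R_{g_+}=n(n-1)\big(-w^2+2w(w-1)\big)=-n(n-1)+n(n-1)(w-1)^2,
\]
which proves (i).
\end{proof}

\begin{lemma}\label{lem:graph}
Let $g_+$ and $\mu$ be as above, and fix $f\in C^\infty(\Sigma)$. As $\tau\to\infty$, the mean curvature of the graph $S_\tau=\{t=\tau+e^{(2-n)\tau}f(x)\}$, for the normal pointing towards infinity, satisfies
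\[
e^{n\tau}\big(H_{S_\tau}-(n-1)\big)\to\mu-\lp f\qquad\text{uniformly on }\Sigma.
\]
\end{lemma}

\begin{proof}
Put $\varphi=e^{(2-n)\tau}f$. The level sets of $t-\varphi(x)$ have unit normal
\[
\nu=\theta\,\big(w\p_t-e^{-2t}w^{-1}\gd\varphi\big),\qquad\theta=\big(1+e^{-2t}w^{-2}|\gd\varphi|_\gamma^2\big)^{-\frac12}.
\]
The volume form of $g_+$ is $w^{-1}e^{(n-1)t}\,dt\,d\vol_\gamma$, so
\[
H_{S_\tau}=\dv_{g_+}\nu=w\Big((n-1)\theta+\p_t\theta-e^{-2t}\dv\big(\theta w^{-2}\gd\varphi\big)\Big).
\]
Along $S_\tau$ we have $t=\tau+o(1)$. By Proposition \ref{prop:end}(ii), the function $\theta-1$ and its first derivatives in $(x,t)$ are $O(e^{(2-2n)\tau})$ there, which is $o(e^{-n\tau})$ because $n\ge3$. Also $\theta w^{-2}\to1$ and $\gd(\theta w^{-2})\to0$. Hence
\[
H_{S_\tau}=(n-1)w-e^{-n\tau}\lp f+o(e^{-n\tau}).
\]
Since $(n-1)w=n-1+e^{-n\tau}\mu+o(e^{-n\tau})$ on $S_\tau$, the lemma follows.
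\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $\ve\in(0,1)$ and apply Proposition \ref{prop:end} with $h=(1-\ve)H_g$. Let $\bar\mu$ be the average of $\mu$. Every smooth function of mean zero is a Laplacian, so by approximating $\mu-\bar\mu$ uniformly we find $f\in C^\infty(\Sigma)$ with
\[
\mu-\lp f\ge\bar\mu-\ve.
\]

For large $\tau$, identify $S_\tau$ with $\Sigma$ by projection, and let $\hat\gamma_\tau$ be its induced metric. Since $g_+\ge e^{2t}\gamma$, we have $\sigma(\hat\gamma_\tau)\ge(1-o(1))\,e^\tau\sigma(\gamma)$.

Attach the region between $\Sigma\times\{0\}$ and $S_\tau$ to $(\Omega,g)$. As $h<H_g$, Lemma \ref{lem:gluing} gives for each $\lambda>1$ a metric on $\Omega$ with scalar curvature at least $-n(n-1)$, boundary metric $\lambda^2\hat\gamma_\tau$ and mean curvature $\lambda^{-1}H_{S_\tau}$. We apply Theorem \ref{thm:BH} to this metric and let $\lambda\to1$ with $\tau$ fixed:
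\[
\min H_{S_\tau}-(n-1)\le\frac12\left(\frac{4\pi}{n\,\sigma(\hat\gamma_\tau)}\right)^n.
\]
Now multiply by $e^{n\tau}$ and let $\tau\to\infty$. By Lemma \ref{lem:graph},
\[
\bar\mu-\ve\le\min_\Sigma(\mu-\lp f)\le\frac12\left(\frac{4\pi}{n\,\sigma(\gamma)}\right)^n.
\]
By Proposition \ref{prop:end}(iii), $\bar\mu$ is the average of $(1-\ve)H_g-(n-1)$. Letting $\ve\to0$ gives \eqref{eqn:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}
As in \cite{SWW,Wang}, we join $\gamma$ linearly to a larger flat metric. On this band we again use a conservation law in place of a monotonicity formula.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Choose a flat metric $\gamma_1>\gamma$. For $t\in[0,1]$ put
\[
\gamma_t=(1-t)\gamma+t\gamma_1,\qquad k=\tfrac12\tr_{\gamma_t}(\gamma_1-\gamma)>0,
\]
so that $\p_t\,d\vol_{\gamma_t}=k\,d\vol_{\gamma_t}$. Lemma \ref{lem:existence}, with $a=y^{-2}$ and $c=-\p_tk-k^2$, gives a smooth positive solution on $\Sigma\times[0,1]$ of
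\begin{equation}\label{eqn:band}
\p_t(kw)+k^2w=\dv_{\gamma_t}(w^{-2}\gd w),\qquad kw\big|_{t=0}=\tfrac12H_g.
\end{equation}
The slices of $g_+=w^{-2}dt^2+\gamma_t$ have mean curvature $H=kw>0$, so \eqref{eqn:band} shows that $\int_\Sigma H\,d\vol_{\gamma_t}$ is independent of $t$. Since $A=\frac w2(\gamma_1-\gamma)$ is positive definite, \eqref{eqn:scalar} and \eqref{eqn:band} give
\[
R_{g_+}=R_{\gamma_t}+H^2-|A|^2\ge R_{\gamma_t}.
\]
Choose $\lambda>1$ with $R_{\gamma_t}>-\lambda^2n(n-1)$ for all $t$. By Lemma \ref{lem:gluing}, there is a metric on $\Omega$ with scalar curvature at least $-n(n-1)$, flat boundary metric $\lambda^2\gamma_1$ and mean curvature $\lambda^{-1}H(\cdot,1)>0$. Theorem \ref{thm:sharp} yields
\begin{align*}
\frac12\int_\Sigma H_g\,d\vol_\gamma&=\int_\Sigma H(\cdot,1)\,d\vol_{\gamma_1}\\
&\le\lambda\vol(\Sigma,\gamma_1)\left(n-1+\frac12\left(\frac{4\pi}{n\lambda\,\sigma(\gamma_1)}\right)^n\right).
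\end{align*}
The choices of $\gamma_1$ and $\lambda$ involved only $n$ and $\gamma$, so this is the required bound.
\end{proof}

\appendix
\section{The Gluing Theorem of Brendle--Marques--Neves}\label{app:gluing}
Corners are smoothed with the following result, as in \cite{Wang}.

\begin{theorem}[{\cite[Theorem 5]{BMN}}]\label{thm:BMN}
Let $g$ and $\tilde g$ be metrics on a compact manifold $X$ such that $g=\tilde g$ and $H_g>H_{\tilde g}$ at every point of $\p X$. For every $\delta>0$ and every neighborhood $U$ of $\p X$, there is a metric $\hat g$ on $X$ that equals $g$ outside $U$, equals $\tilde g$ near $\p X$, and satisfies $R_{\hat g}\ge\min\{R_g,R_{\tilde g}\}-\delta$ pointwise.
\end{theorem}

\begin{lemma}\label{lem:gluing}
Let $\lambda>0$, and let $g$ on $\Omega$ and $g_+$ on $\Sigma\times[0,1]$ be metrics with scalar curvature strictly greater than $-\lambda^2n(n-1)$. For $i=0,1$, let $\gamma_i$ and $H_i$ be the induced metric and the mean curvature of $\Sigma\times\{i\}$, for the normal along which the second coordinate increases. Suppose $\gamma_0=g|_\Sigma$ and $H_0<H_g$. Then $\Omega$ carries a metric with scalar curvature at least $-n(n-1)$, boundary metric $\lambda^2\gamma_1$ and mean curvature $\lambda^{-1}H_1$.
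\end{lemma}

\begin{proof}
Attach $\Sigma\times[0,1]$ to $\Omega$ along $\Sigma\times\{0\}$, using normal geodesic coordinates on both sides to define the smooth structure. The resulting manifold $M$ is diffeomorphic to $\Omega$ by a map sending $(x,1)$ to $x$. Extend $g_+$ to a smooth metric $\tilde g$ on $M$. Along $\p\Omega$ we have $\tilde g=g$ as tensors on $M$, and $H_{\tilde g}=H_0<H_g$.

Choose a compact neighborhood $U$ of $\p\Omega$ in $\Omega$ on which $R_{\tilde g}>-\lambda^2n(n-1)$. For small $\delta$, Theorem \ref{thm:BMN} gives a metric $\hat g$ on $\Omega$ with $R_{\hat g}>-\lambda^2n(n-1)$ that equals $\tilde g$ near $\p\Omega$. It extends smoothly to $M$ by $g_+$, and $\lambda^2\hat g$ is the required metric.
\end{proof}

\end{document}
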